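\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{assumption}[subsection]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{notation}[subsection]{Notation}

\newcommand{\w}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\Gu}{{\w G}}
\newcommand{\Bu}{{\w B}}
\newcommand{\Xu}{{\w X}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\bGu}{{\w\bG}}
\newcommand{\bTu}{{\w\bT}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Irrp}{\operatorname{Irr}_{p'}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
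\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Cent}{\operatorname{C}}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\calT}{\mathcal T}
\newcommand{\calL}{\mathcal L}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}

\title[The inductive McKay condition in defining characteristic]{A short proof of the inductive McKay condition in defining characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Sp\"ath's theorem that the simple groups of Lie type satisfy the inductive McKay condition for their defining prime. The main step computes the norm of one generalized character induced from a Sylow subgroup. It replaces Gelfand--Graev theory, Alvis--Curtis duality and Lusztig's theorem on multiplicity-free restrictions. Maslowski's bijection is obtained along the way. One argument covers all groups, including those of Suzuki and Ree, except $\Sp_{2n}(2)$ and six further groups, for which we quote earlier verifications as the original proof does.
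\end{abstract}
\maketitle

\section{Introduction}
For a finite group $X$ and a prime $p$, let $\Irrp(X)$ be the set of irreducible characters of $X$ whose degree is not a multiple of $p$. McKay conjectured that
\[ |\Irrp(X)|=|\Irrp(\N_X(P))| \]
for a Sylow $p$-subgroup $P$ of $X$. Isaacs, Malle and Navarro \cite{IMN} reduced this to a statement on simple groups, the \emph{inductive McKay condition}, whose verification was completed by Cabanes and Sp\"ath \cite{CS}.

One step of that verification is the following theorem of Sp\"ath \cite{Spaeth}. Special cases are due to Brunat \cite{Brunat,BrunatE6} and Brunat--Himstedt \cite{BH}.

\begin{theorem}\label{main}
Every finite simple group of Lie type in characteristic $p$ satisfies the inductive McKay condition for the prime $p$.
\end{theorem}

Sp\"ath applies a general criterion to a bijection from Maslowski's thesis \cite{Maslowski}. To check its hypotheses she uses the identification of the $p'$-characters with the semisimple ones, Lusztig's theorem on multiplicity-free restrictions, a theorem of Asai on Gelfand--Graev characters, and duality for disconnected groups \cite{DM94}. The Suzuki and Ree groups, and the groups with an exceptional graph automorphism or Schur multiplier, are referred to other papers. The later work on the Galois refinement \cite{Ruhstorfer,Johansson} builds on the same methods.

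We use instead the generalized character $\xi=\prod_i(1-\phi_i)$ of a Sylow $p$-subgroup $U$ of the quasisimple group $G$, where the $\phi_i$ are linear characters attached to the simple roots. Let $\Gu$ be the semidirect product of $G$ with its group of diagonal automorphisms, and let $\Bu=\N_\Gu(U)$. The proof rests on the chain
\[ |\Irrp(\Bu)|\le|\Irrp(\Gu)|\le\|\xi^{\Gu}\|^2=\|\xi^{\Bu}\|^2=|\Irrp(\Bu)|. \]
Equality here, and in the analogous chain for $G$, gives the bijection together with all the multiplicity one statements we need. Extensions to field and graph automorphisms then exist, globally and locally, because $\xi$ itself extends. Of the character theory of reductive groups we use only the basic properties of Deligne--Lusztig characters listed in \ref{DLfacts}. The groups of Assumption~\ref{ass} fall outside this argument, and for them we rely on the same earlier work as \cite{Spaeth}.

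Several ideas are borrowed. The labels in Proposition~\ref{labels} are Maslowski's; our choice of $\Gu$, a form of the well-known regular embedding $(\bG\times\bT)/\Z(\bG)$, frees them from choices depending on the type. The use of a stable transversal and the gluing of two extensions in the proof of Theorem~\ref{crit} come from \cite[Theorem 2.12]{Spaeth}. The function $\xi^G$ is the dual of a Gelfand--Graev character, although we do not use this. Its connection with character degrees modulo $p$ goes back to Green, Lehrer and Lusztig \cite{GLL}, see also \cite[\S10]{DL}. Brunat \cite{BrunatCount} used scalar products of Gelfand--Graev characters to count semisimple characters, and Evseev \cite{Evseev} used their duals for a refinement of the McKay conjecture. Those works take multiplicity one as an input, whereas here it is the outcome of the count. No result of \cite{Spaeth} or \cite{Maslowski} is assumed.

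\section{A criterion for the inductive McKay condition}
This section is about finite groups only. We recall the condition and derive it from the existence of a suitable generalized character of a Sylow subgroup.

\begin{notation}\label{not1}
We write $\eta^X$ and $\eta|_X$ for induction and restriction, $\|\eta\|^2=\langle\eta,\eta\rangle$, and $\eta^a(x)=\eta(axa^{-1})$. Stabilizers are denoted by subscripts, and $\ad g$ is conjugation by $g$. If $X\lhd Y$ and $\chi\in\Irr(X)$ is $Y$-invariant, then $[\chi]\in H^2(Y/X,\CC^\times)$ is the associated cohomology class. It is trivial exactly when $\chi$ extends to $Y$ \cite[11.7]{Isaacs}.

Let $S$ be a non-abelian simple group of order divisible by $p$. Let $\widehat G$ be its universal covering group, $P$ a Sylow $p$-subgroup of $\widehat G$ and $K=P\cap\Z(\widehat G)$. The transfer $\widehat G\to P/[P,P]$ is trivial and raises the elements of $K$ to the power $|\widehat G:P|$, so $K\le[P,P]$. An irreducible $p'$-character of $\widehat G$ or $\N_{\widehat G}(P)$ has a linear constituent on $P$, and is therefore trivial on $K$. So we may work with $G=\widehat G/K$, which satisfies $\Aut(G)=\Aut(S)$. Put
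\[ U=P/K,\qquad B=\N_G(U),\qquad \Gamma=\Aut(G)_U. \]
\end{notation}

\subsection{The condition}\label{cond}
By \cite[\S10]{IMN}, with $B$ as the local subgroup, the inductive McKay condition holds for $S$ and $p$ if there is a $\Gamma$-equivariant bijection $\Irrp(G)\to\Irrp(B)$ such that corresponding characters $\chi$ and $\psi$ have the following properties.
\begin{enumerate}
\item[(a)] They lie over the same $\nu\in\Irr(\Z(G))$. Let bars denote images modulo $\ker\nu$.
\item[(b)] There is a finite group $A\rhd\ov G$ inducing exactly $\Aut(G)_\chi$ on $\ov G$, with $C=\Cent_A(\ov G)$ abelian, and an $A$-invariant $\epsilon\in\Irr(C)$ over $\nu$, such that $[\chi\cdot\epsilon]=[\psi\cdot\epsilon]$ under the isomorphism $A/\ov GC\cong\N_A(\ov U)/\ov BC$.
\end{enumerate}
Here $\chi\cdot\epsilon$ and $\psi\cdot\epsilon$ are the product characters of the central products $\ov GC$ and $\ov BC$. The next definition lets us check (a) and (b) without computing factor sets.

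\begin{defi}\label{linked}
Let $\chi\in\Irr(G)$ and $\psi\in\Irr(B)$ satisfy $\Gamma_\chi=\Gamma_\psi$, and let $\rho\colon G\to\GL(V)$ and $\rho'\colon B\to\GL(V')$ afford them. Say that $a\in\GL(V)$ \emph{implements} an automorphism $\gamma$ if $a\rho(g)a^{-1}=\rho(\gamma(g))$ for all $g$, and likewise for $a'\in\GL(V')$ and $\rho'$. Let $\mu(a,a')$ be the operator $f\mapsto afa'^{-1}$ on $\Hom_\CC(V',V)$. We call $\chi$ and $\psi$ \emph{linked} if there is a representation $L$ of $\Gamma_\chi$ on $\Hom_\CC(V',V)$ such that
\begin{itemize}
\item each $L(\gamma)$ is of the form $\mu(a,a')$ with $a$ and $a'$ implementing $\gamma$, and
\item $L(\ad b)=\mu(\rho(b),\rho'(b))$ for all $b\in B$.
\end{itemize}
By transport of structure, the $\Gamma$-conjugates of a linked pair are linked.
\end{defi}

\begin{lem}\label{linkedlem}
Linked characters satisfy {\rm \ref{cond}(a)} and {\rm (b)}.
\end{lem}
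\begin{proof}
Taking $b\in\Z(G)$ gives (a). For (b) let
\[ A=\{(\gamma,a)\in\Aut(G)_\chi\times\SL(V)\mid a\text{ implements }\gamma\}. \]
By Schur's lemma $A$ maps onto $\Aut(G)_\chi$, and the kernel $C$ is the finite central subgroup of pairs $(1,c)$ with $c$ scalar. Put $\epsilon(1,c)=c$. Since $G$ is perfect, $g\mapsto(\ad g,\rho(g))$ identifies $\ov G$ with a normal subgroup of $A$. On it $(\gamma,a)$ acts as $\gamma$, so $\Cent_A(\ov G)=C$. The representation $(\gamma,a)\mapsto a$ extends $\chi\cdot\epsilon$ to $A$.

If $(\gamma,a)\in\N_A(\ov U)$, then $\gamma\in\Gamma_\chi$, and there is a unique $a'$ with $L(\gamma)=\mu(a,a')$. By uniqueness $(\gamma,a)\mapsto a'$ is a representation of $\N_A(\ov U)$. It sends $(\ad b,\rho(b))$ to $\rho'(b)$ and $(1,c)$ to $c$, so it extends $\psi\cdot\epsilon$. Thus both classes in (b) are trivial.
\end{proof}

The following lemma is familiar when $\eta$ is a character. We need it for generalized characters.

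\begin{lem}\label{ext}
Let $X\lhd Y$ be finite groups and let $\chi\in\Irr(X)$ be $Y$-invariant. If $\langle\eta|_X,\chi\rangle=\pm1$ for some generalized character $\eta$ of $Y$, then $\chi$ extends to $Y$.
\end{lem}
\begin{proof}
By Clifford theory, each $\theta\in\Irr(Y)$ over $\chi$ gives a projective representation of $Y/X$ of degree $e_\theta=\langle\theta|_X,\chi\rangle$ and class $[\chi]^{-1}$. Taking determinants shows that $[\chi]^{e_\theta}=1$. By hypothesis $1$ is an integral combination of the $e_\theta$, so $[\chi]=1$.
\end{proof}

\begin{notation}\label{not2}
Suppose that $G\lhd\Gu$, where $\Gu/G$ is a finite abelian $p'$-group, and that a finite group $D$ acts on $\Gu$ and stabilizes $G$ and $U$. Suppose also that the natural map $\Gu\rtimes D\to\Aut(G)$ is surjective, with kernel $Z\le\Z(\Gu)$. Put $\Bu=\N_\Gu(U)$. Then $\Gamma=\Bu D/Z$, and $\Gu/G=\Bu/B$ by the Frattini argument. Let $\Lambda=\Irr(\Gu/G)$.

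For $X\in\{B,G\}$ the group $\Lambda$ acts on $\Irrp(\Xu)$ by multiplication. As $\Xu/X$ is an abelian $p'$-group, restriction gives a bijection between the $\Lambda$-orbits on $\Irrp(\Xu)$ and the $\Xu$-orbits on $\Irrp(X)$. We call a generalized character $\xi$ of $U$ \emph{adapted to $X$} if
\[ \xi^{\Xu}=\sum_{\w\chi\in\Irrp(\Xu)}\pm\w\chi\qquad\text{and}\qquad \xi^X=\sum_{\chi\in\calT_X}\pm\chi, \]
where $\calT_X$ is a set of representatives of the $\Xu$-orbits on $\Irrp(X)$.
\end{notation}

\begin{theorem}\label{crit}
In the situation of Notation~\ref{not2}, assume that
\begin{enumerate}
\item[(i)] there is a surjection $\w\Omega\colon\Irrp(\Gu)\to\Irrp(\Bu)$ that commutes with $D$ and $\Lambda$ and preserves the underlying character of $Z$,
\end{enumerate}
and that $U$ has a generalized character $\xi$ such that
\begin{enumerate}
\item[(ii)] $\xi$ is the restriction of a generalized character of $UD$,
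\item[(iii)] $\xi$ vanishes on $U\cap U^g$ for all $g\in\Gu\setminus\Bu$,
\item[(iv)] $\xi$ is adapted to $B$,
\item[(v)] $\langle\w\chi|_U,\xi\rangle\neq0$ for all $\w\chi\in\Irrp(\Gu)$.
\end{enumerate}
Then $S$ satisfies the inductive McKay condition for $p$.
\end{theorem}

We begin with the count described in the introduction.

\begin{lem}\label{count}
Under these assumptions $\w\Omega$ is bijective and $\xi$ is adapted to $G$.
\end{lem}
\begin{proof}
By (iii), only the double cosets inside the normalizer of $U$ contribute to Mackey's formula for the norms of $\xi^\Gu$ and $\xi^G$. Hence $\|\xi^\Gu\|=\|\xi^\Bu\|$ and $\|\xi^G\|=\|\xi^B\|$. Now (i), (v) and (iv) give
\[ |\Irrp(\Bu)|\le|\Irrp(\Gu)|\le\|\xi^{\Gu}\|^2=\|\xi^{\Bu}\|^2=|\Irrp(\Bu)|. \]
So $\w\Omega$ is bijective and $\xi^\Gu$ has the required form.

It follows that $\Lambda$ has the same number $r$ of orbits on $\Irrp(\Gu)$ as on $\Irrp(\Bu)$, and $\|\xi^G\|^2=\|\xi^B\|^2=r$ by (iv). By (v), each of the $r$ orbits of $\Gu$ on $\Irrp(G)$ contains a constituent of $\xi^G$. So each contains exactly one, its multiplicity is $\pm1$, and there are no other constituents.
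\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
By (ii) the sets $\calT_G$ and $\calT_B$ are $D$-stable. Passing to $\Lambda$-orbits, $\w\Omega$ induces a $D$-equivariant bijection $\calT_G\to\calT_B$. Let $\chi\mapsto\psi$ under this bijection and put $E=D_\chi=D_\psi$. Choose $\w\chi\in\Irr(\Gu)$ over $\chi$, so that $\w\psi=\w\Omega(\w\chi)$ lies over $\psi$.

We first compare stabilizers. Since $\chi$ is the only common constituent of $\w\chi|_G$ and $\xi^G$, and $\langle\w\chi|_G,\xi^G\rangle=\pm1$, it occurs once in $\w\chi|_G$. So the Clifford correspondent $\chi_1\in\Irr(\Gu_\chi)$ of $\w\chi$ extends $\chi$. For $\la\in\Lambda$ the correspondent of $\la\w\chi$ is $\la\chi_1$. By Gallagher's theorem \cite[6.17]{Isaacs}, $\la$ therefore fixes $\w\chi$ if and only if it is trivial on $\Gu_\chi$. The same holds for $\w\psi$ and its correspondent $\psi_1\in\Irr(\Bu_\psi)$. As $\Lambda_{\w\chi}=\Lambda_{\w\psi}$, we get $\Bu_\chi=\Bu_\psi$. Because $\calT_G$ and $\calT_B$ are $D$-stable transversals, it follows that
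\[ (\Bu D)_\chi=\Bu_\psi\rtimes E=(\Bu D)_\psi. \]
Hence $\chi^x\mapsto\psi^x$, for $\chi\in\calT_G$ and $x\in\Bu$, is a well-defined $\Gamma$-equivariant bijection $\Irrp(G)\to\Irrp(B)$. By Lemma~\ref{linkedlem} it remains to show that $\chi$ and $\psi$ are linked.

By (ii), $\xi$ is the restriction of a generalized character $\widehat\xi$ of $UE$, and $(\widehat\xi^{\,XE})|_X=\xi^X$ for $X\in\{B,G\}$. By Lemma~\ref{ext}, $\chi$ extends to $GE$ and $\psi$ extends to $BE$. With $\rho,\rho'$ as in Definition~\ref{linked}, let $\rho_2,\rho_2'$ be extensions of $\rho,\rho'$ to these groups. Let $\rho_1,\rho_1'$ be the extensions of $\rho,\rho'$ that afford $\chi_1,\psi_1$. Put
\[ L(xd)=\mu(\rho_1(x),\rho_1'(x))\,\mu(\rho_2(d),\rho_2'(d))\qquad(x\in\Bu_\psi,\ d\in E). \]
For $d\in E$ the character $\w\chi^d$ lies over $\chi$, so $\w\chi^d=\la\w\chi$ for some $\la\in\Lambda$. By (i) also $\w\psi^d=\la\w\psi$. Thus $\chi_1^d=\la\chi_1$ and $\psi_1^d=\la\psi_1$. An extension of an irreducible representation is determined by its character, so
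\[ \rho_2(d)^{-1}\rho_1(dxd^{-1})\rho_2(d)=\la(x)\rho_1(x),\qquad
\rho_2'(d)^{-1}\rho_1'(dxd^{-1})\rho_2'(d)=\la(x)\rho_1'(x). \]
The scalar $\la(x)$ cancels in $\mu$. Hence $L$ is a representation of $\Bu_\psi\rtimes E$. It is trivial on $Z$ by (i), and so it is a representation of $\Gamma_\chi$ as required in Definition~\ref{linked}.
\end{proof}

\section{Groups of Lie type in their defining characteristic}
Now let $S$ be a simple group of Lie type in characteristic $p$. We verify the hypotheses of Theorem~\ref{crit} under the following restriction, which is removed in the final proof.

\begin{assumption}\label{ass}
If $p=2$, then $S$ is none of $\Sp_{2n}(2)$ $(n\ge3)$, $\mathsf B_2(2)'$, $\mathsf G_2(2)'$, $\mathsf F_4(2)$, ${}^2\mathsf F_4(2)'$. If $p=3$, then $S$ is neither $\mathsf G_2(3)$ nor ${}^2\mathsf G_2(3)'$.
\end{assumption}

\begin{notation}\label{not3}
Let $\bG$ be a simple, simply connected algebraic group over $k=\ov\FF_p$. Fix a maximal torus $\bT$ and a Borel subgroup $\bU\bT$, with Weyl group $W$, simple roots $\Delta$ and Chevalley generators $x_\al(t)$. Call a bijective endomorphism $\si$ of $\bG$ \emph{standard} if
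\[ \si(x_{\pm\al}(t))=x_{\pm\si\al}(t^{q(\si,\al)})\qquad(\al\in\Delta,\ t\in k) \]
for a permutation $\al\mapsto\si\al$ of $\Delta$ and powers $q(\si,\al)\ge1$ of $p$. This includes the exceptional isogenies of $\mathsf B_2$, $\mathsf G_2$ and $\mathsf F_4$. The group $G$ of Notation~\ref{not1} is $\bG^F$ for some such $\bG$ and some standard Steinberg endomorphism $F$ \cite[2.2.3, 6.1.4]{GLS}, and we may take $U=\bU^F$. Moreover $\Aut(G)=\bG_{\rm ad}^F\rtimes D$, where $D$ consists of restrictions of standard endomorphisms commuting with $F$ \cite[\S2.5]{GLS}.

Let $\bH=(k^\times)^\Delta$ be the maximal torus of $\bG_{\rm ad}$, where $h=(h_\al)$ acts on $\bG$ by $x_{\pm\al}(t)\mapsto x_{\pm\al}(h_\al^{\pm1}t)$. Put
\[ \bGu=\bG\rtimes\bH. \]
This group is connected reductive. Its centre is the torus $\bZ=\{(t,\ad t^{-1})\mid t\in\bT\}$, and $\bTu=\bT\times\bH=\bZ\times\bH$ is a maximal torus. Let $\omega_\al\colon k^\times\to\bH$ be the inclusion of the factor indexed by $\al$. A standard endomorphism $\si$ extends to $\bGu$ by the rule
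\begin{equation}\label{omega}
\si\circ\omega_\al=q(\si,\al)\,\omega_{\si\al},
\end{equation}
where cocharacters are written additively. Let $H=\bH^F$, $Z=\bZ^F$ and $\Gu=\bGu^F=G\rtimes H$. By Lang's theorem $\Gu/Z=\bG_{\rm ad}^F$. So we are in the situation of Notation~\ref{not2}, with $\Bu=U\rtimes(Z\times H)$.
\end{notation}

\begin{defi}\label{xi}
For $\al\in\Delta$ let $c_\al\colon\bU\to(k,+)$ be the homomorphism that sends $x_\al(t)$ to $t$ and kills the other positive root subgroups. For standard $\si$ we have
\begin{equation}\label{coord}
c_{\si\al}(\si(u))=c_\al(u)^{q(\si,\al)}.
\end{equation}
Let $I$ be the set of $F$-orbits on $\Delta$. For $i\in I$ put $q_i=\prod_{\al\in i}q(F,\al)$, a power of $p$ greater than $1$. Choose one root $\al$ in each orbit. By Lang's theorem the corresponding $c_\al$ map $U$ onto $\prod_i\FF_{q_i}$. Under Assumption~\ref{ass} the kernel is $[U,U]$; this consequence of the commutator relations is \cite[Lemma 7]{Howlett} (for the Suzuki and Ree groups see also the references in \cite[\S3]{Johansson}). Using the coordinates $h_\al$ in the same way, we obtain
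\[ U/[U,U]\cong\prod_{i\in I}\FF_{q_i},\qquad H\cong\prod_{i\in I}\FF_{q_i}^\times, \]
and $H$ acts by componentwise multiplication. Fix a primitive $p$-th root of unity $\zeta\in\CC$. Let $\phi_i(u)=\zeta^{\operatorname{Tr}c_\al(u)}$, where $\al\in i$ and $\operatorname{Tr}$ is the trace from $\FF_{q_i}$ to $\FF_p$. For $J\subseteq I$ put $\phi_J=\prod_{i\in J}\phi_i$, and define
\[ \xi=\prod_{i\in I}(1-\phi_i)=\sum_{J\subseteq I}(-1)^{|J|}\phi_J. \]
\end{defi}

The trace is invariant under $p$-th powers. So by \eqref{coord}, $\phi_i$ does not depend on the choice of $\al\in i$, and $\phi_{\si i}\circ\si=\phi_i$ for $\si\in D$. The $\phi_J$ represent the $H$-orbits of linear characters of $U$, and the orbit of $\phi_J$ has length $\prod_{i\in J}(q_i-1)$. Its stabilizer is $H_J=\bH_J^F$, where $\bH_J$ is the product of the $\omega_\al(k^\times)$ for which the orbit of $\al$ is not in $J$.

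\begin{lem}\label{xilem}
The generalized character $\xi$ satisfies {\rm (ii)--(v)} of Theorem~\ref{crit}.
\end{lem}
\begin{proof}
(ii) Extend $\phi_J$ to $UD_J$ by $ud\mapsto\phi_J(u)$ and induce to $UD$. The result restricts on $U$ to the sum of the $D$-orbit of $\phi_J$, and $\xi$ is an integral combination of such sums.

(iii) By the Bruhat decomposition, $\bU\cap\bU^g$ is conjugate under $\bU\bTu$ to $\bU\cap\bU^w$ for some $1\ne w\in W$. The latter is a product of root subgroups that omits some simple root $\al$. So $c_\al$ vanishes on both groups, and the corresponding factor $1-\phi_i$ vanishes on $U\cap U^g$.

(iv) Since $U$ is a normal Sylow subgroup of $B$ and of $\Bu$, their irreducible $p'$-characters are those lying over linear characters of $U$. In particular all constituents of $\xi^B$ and $\xi^\Bu$ have $p'$-degree. By Clifford theory $\Irrp(\Bu)$ consists of the pairwise distinct characters
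\begin{equation}\label{local}
\psi_{J,\theta}=(\phi_J\theta)^{\Bu}\qquad(J\subseteq I,\ \theta\in\Irr(Z\times H_J)),
\end{equation}
where $\phi_J\theta$ is the evident linear character of $U\rtimes(Z\times H_J)$. The restriction of $\psi_{J,\theta}$ to $U$ is the sum of the orbit of $\phi_J$. So $\psi_{J,\theta}$ has multiplicity $(-1)^{|J|}$ in $\xi^\Bu$. Exactly one irreducible constituent of $\psi_{J,\theta}|_B$ lies over $\phi_J$. It has multiplicity $(-1)^{|J|}$ in $\xi^B$, and the others have multiplicity $0$.

(v) The non-linear irreducible characters of $U$ have degree divisible by $p$, and $\w\chi|_U$ is $H$-invariant. Hence
\[ \w\chi(1)\equiv\sum_{J\subseteq I}\langle\w\chi|_U,\phi_J\rangle\prod_{i\in J}(q_i-1)\equiv\langle\w\chi|_U,\xi\rangle\pmod p.\qedhere \]
\end{proof}

\subsection{Deligne--Lusztig characters}\label{DLfacts}
To construct $\w\Omega$ we need the following standard facts. They hold for all Steinberg endomorphisms, see \cite[\S11]{DL} and \cite[Chapters 3, 4 and 7]{Carter}.

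Identify $k^\times$ with $(\mathbb Q/\mathbb Z)_{p'}$ and with the group of complex roots of unity of order prime to $p$. For a torus $\bS$ with cocharacter group $Y(\bS)$ put $\bS^*=\Hom(Y(\bS),k^\times)$. Endomorphisms of $\bS$ act on $\bS^*$ by composition. If $F$ acts on $\bS$, then $\bS^F\cong Y(\bS)/(F-1)Y(\bS)$. This gives an identification $\Irr(\bS^F)=(\bS^*)^F$, compatible with homomorphisms of tori that commute with $F$.

Let $\bS$ be an $F$-stable maximal torus of $\bGu$ and $\theta\in\Irr(\bS^F)$. Conjugating $\bS$ to $\bTu$ inside $\bGu$ turns $\theta$ into a well-defined $W$-orbit $[\bS,\theta]$ in $\bTu^*$. The orbits that arise are exactly the $F$-stable ones \cite[\S5]{DL}. The generalized characters $R_\bS(\theta)$ of $\Gu$ have these properties.
\begin{enumerate}
\item[(a)] Every $\w\chi\in\Irr(\Gu)$ occurs in some $R_\bS(\theta)$, and the orbit $o(\w\chi)=[\bS,\theta]$ depends only on $\w\chi$ \cite[7.7, 6.3]{DL}.
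\item[(b)] $R_\bS(\theta)(1)=\pm|\Gu:\bS^F|_{p'}$ \cite[7.1]{DL}.
\item[(c)] The constituents of $R_\bS(\theta)$ lie over $\theta|_Z$, and $\la R_\bS(\theta)=R_\bS(\la\theta)$ for $\la\in\Lambda$ \cite[\S1]{DL}.
\item[(d)] $R_\bS(\theta)\circ\si=R_{\si^{-1}\bS}(\theta\circ\si)$ for standard $\si$ commuting with $F$. Indeed $\si$ gives a finite bijective morphism between the two Deligne--Lusztig varieties; cf.\ \cite[13.22]{DM91}.
\end{enumerate}

\begin{prop}\label{labels}
There is a surjection $\w\Omega$ as in Theorem~{\rm\ref{crit}(i)}.
\end{prop}
\begin{proof}
We label the characters on both sides by elements of $\calL=\bZ^*\times k^\Delta$. Regard $\la\in\Lambda$ as a $W$-fixed element of $\bTu^*$ by means of $\bTu\to\bGu/\bG$. Let $\la$ and the standard endomorphisms $\si$ act on $\calL$ by
\[ \la\cdot(z,b)=\bigl(\la|_{Y(\bZ)}\,z,\ (\la(\omega_\al)b_\al)_\al\bigr),\qquad
(z,b)\circ\si=\bigl(z\circ\si,\ (b_{\si\al}^{\,q(\si,\al)})_\al\bigr). \]

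\emph{Local labels.} Give the character $\psi_{J,\theta}$ of \eqref{local} the label $(\theta|_{Y(\bZ)},b)$, where $b_\al=0$ if the orbit of $\al$ is in $J$, and $b_\al=\theta(\omega_\al)$ otherwise. By \eqref{omega}, an element $(z,b)$ of $\calL$ is $F$-fixed if and only if the zero set of $b$ is the union of some $J\subseteq I$ and the remaining coordinates define an $F$-fixed element of $(\bZ\times\bH_J)^*$. So we have a bijection $\ell\colon\Irrp(\Bu)\to\calL^F$. It commutes with $\Lambda$ and $D$, because $\la\psi_{J,\theta}=\psi_{J,\la\theta}$ and $\psi_{J,\theta}\circ\si=\psi_{\si^{-1}J,\,\theta\circ\si}$.

\emph{Global labels.} The coordinate ring of $\bTu^*$ is the group algebra $k[Y]$ of $Y=Y(\bTu)$. For $y\in Y$ let $m_y\in k[Y]$ be the sum of the elements of the orbit $Wy$. Define
\[ \pi\colon\bTu^*/W\to\calL,\qquad s\mapsto\bigl(s|_{Y(\bZ)},\ (m_{\omega_\al}(s))_\al\bigr). \]
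This map is bijective, by a classical argument (cf.\ \cite[\S6]{Steinberg}). The $m_y$ with $y$ dominant form a basis of $k[Y]^W$. A dominant $y$ is uniquely of the form $y_0+\sum n_\al\omega_\al$ with $y_0\in Y(\bZ)$ and integers $n_\al\ge0$. The product $m_{y_0}\prod m_{\omega_\al}^{n_\al}$ equals $m_y$ plus terms that are lower in the dominance order. So these products also form a basis, and $k[Y]^W$ is the polynomial ring over $k[Y(\bZ)]$ in the $m_{\omega_\al}$. Its $k$-points are the $W$-orbits in $\bTu^*$, which proves that $\pi$ is bijective.

Since $\la$ is $W$-fixed, $m_{\omega_\al}(\la s)=\la(\omega_\al)m_{\omega_\al}(s)$. Since $k$ has characteristic $p$, \eqref{omega} gives
\[ m_{\omega_\al}(s\circ\si)=\sum_{y\in W\omega_{\si\al}}s(y)^{q(\si,\al)}=m_{\omega_{\si\al}}(s)^{q(\si,\al)}. \]
Thus $\pi$ commutes with $\Lambda$ and with all standard $\si$. Taking $\si=F$, we see that it maps the set of $F$-stable orbits onto $\calL^F$.

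Now put $\w\Omega(\w\chi)=\ell^{-1}(\pi(o(\w\chi)))$ for $\w\chi\in\Irrp(\Gu)$. By \ref{DLfacts}(c) and (d), this map commutes with $\Lambda$ and $D$. It preserves the underlying character of $Z$, which on both sides is the first component of the label. By \ref{DLfacts}(b) every $R_\bS(\theta)$ has an irreducible constituent of degree prime to $p$, so $\w\Omega$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $S$ satisfies Assumption~\ref{ass}, then Theorem~\ref{crit} applies by Lemma~\ref{xilem} and Proposition~\ref{labels}.

For $S=\Sp_{2n}(2)$ with $n\ge3$ we have $G=S=\Aut(S)$. So \ref{cond} only asks that $|\Irr_{2'}(G)|=|\Irr_{2'}(B)|$, and both numbers are $2^{n+1}$ by \cite[Propositions 2 and 3]{Cabanes}.

Six groups remain, and the condition is known for each of them. By \cite[Theorem 1.1]{Malle} it holds for alternating groups and for groups of Lie type with an exceptional Schur multiplier. This covers $\mathsf B_2(2)'\cong\mathfrak A_6$, $\mathsf F_4(2)$ and $\mathsf G_2(3)$. The group ${}^2\mathsf G_2(3)'\cong\operatorname{PSL}_2(8)$ is treated in \cite{IMN}. For $\mathsf G_2(2)'$ and ${}^2\mathsf F_4(2)'$ see \cite[Remark 2]{Brunat} and \cite{Malle}.
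\end{proof}

\end{document}
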